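\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\htop}{\mathrm{h}_{\mathrm{top}}}
\newcommand{\hmu}{\mathrm{h}_{\mu}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Block odomutants and a short proof of entropy flexibility\\ for quantitative orbit equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Correia proved that certain odometers are strongly orbit equivalent, with almost $\log$-integrable cocycles, to Cantor minimal homeomorphisms of any prescribed entropy. We give a short proof in which one construction covers finite and infinite entropy. It applies to every odometer and to every countable family of integrability conditions of order $o(\log t)$.

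With other parameters, the construction also shows that no sublinear integrability condition on an orbit equivalence forces Kakutani equivalence.
\end{abstract}

{\small\noindent\textbf{MSC-classification:} Primary 37A35; Secondary 37A20, 37B40.}

\tableofcontents

\section{Introduction}

Suppose that two ergodic measure-preserving bijections $S$ and $T$ of a standard atomless probability space $(X,\mu)$ have the same orbits. Their \textit{cocycles} $c_S,c_T\colon X\to\Z$ are given by
\[Sx=T^{c_S(x)}x\quad\text{and}\quad Tx=S^{c_T(x)}x.\]
By Dye's theorem~\cite{Dye}, any two such systems can be put in this position by conjugating one of them, so all the information carried by an \textit{orbit equivalence} lies in its cocycles. Following~\cite{DKLMT}, the orbit equivalence is called \textit{$\varphi$-integrable}, for a map $\varphi\colon\R_+\to\R_+$, if $\varphi(|c_S|)$ and $\varphi(|c_T|)$ are integrable.

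Two minimal homeomorphisms of a Cantor set are \textit{strongly orbit equivalent}~\cite{GPS} if, after a topological conjugacy, they have the same orbits at every point and each cocycle is continuous outside at most one point. When one of them is an odometer, integrability refers to its unique invariant probability measure.

\paragraph{Entropy below the logarithmic threshold.}
Entropy is preserved by $\log$-integrable orbit equivalence, by a theorem of Kerr and Li~\cite{KL} combined with~\cite[Theorem~3.16]{CJLT}. The central result of~\cite{Cor} shows that slightly weaker conditions put no constraint on it.

\begin{theorem*}[{Correia~\cite[Theorem~C]{Cor}}]
Let $\alpha\in(0,+\infty]$, and let $S$ be an odometer whose supernatural number contains some prime with infinite exponent. Then $S$ is strongly orbit equivalent to a Cantor minimal homeomorphism of topological entropy $\alpha$, with cocycles that are $\varphi_m$-integrable for all $m\geq0$, where $\varphi_m(t)=\log t/\log^{(\circ m)}t$ for large $t$ and $\log^{(\circ m)}$ is the $m$-th iterate of $\log$.
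\end{theorem*}

Our purpose is to give a simpler proof of this theorem. The argument needs neither the assumption on $S$ nor the particular form of the maps $\varphi_m$.

\begin{theoremletter}\label{thA}
Let $S$ be any odometer, let $\alpha\in(0,+\infty]$, and let $\varphi_0,\varphi_1,\ldots$ be maps $\R_+\to\R_+$, each of which is $o(\log t)$ as $t\to+\infty$. There is a Cantor minimal homeomorphism $T$, with a unique invariant probability measure $\mu$, such that
\begin{enumerate}
\item $\htop(T)=\hmu(T)=\alpha$;
\item some strong orbit equivalence between $S$ and $T$ is $\varphi_m$-integrable for every $m\geq 0$.
\end{enumerate}
\end{theoremletter}

This contains Correia's theorem and its measure-theoretic version~\cite[Theorem~B]{Cor}.

\paragraph{Where the simplification comes from.}
An odometer is built by stacking, at step $n$, a number $q_n$ of columns of height $h_n$. In Correia's \textit{odomutants}, the stacking order depends on the next digit. In his proof, the integers $q_n$ must produce the given odometer, fix the entropy and bound the cocycles, all at once. For finite $\alpha$, this calls for an arithmetic induction, a special family of permutations and a count of the words that straddle two columns. For infinite $\alpha$, it calls for a second construction with its own combinatorics.

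We cut the $q_n$ columns into \textit{blocks} of length $b_n$, and use \textit{all} the permutations that preserve each block, equally often. The entropy is then $\lim(\log b_n)/h_n$, whether finite or not, by a single counting inequality. The jumps created at step $n$ are at most $2b_nh_n$. Neither quantity involves $q_n$, which only has to be large.

\paragraph{Earlier work.}
Our systems are odomutants in the sense of~\cite{Cor}, and Section~\ref{secOdo} reproves the basic facts about them found there, with a cocycle bound adapted to blocks. The underlying construction is due to Boyle and Handelman~\cite{BH}, who treated the dyadic odometer without integrability estimates. The idea of repeating permutations to reach infinite entropy is also theirs. Producing entropy by concatenating words in all possible orders goes back to Grillenberger~\cite{Gri}. Naryshkin and Petrakos~\cite{NP} cut very tall towers into short intervals and a remainder in order to compare two arbitrary odometers, and our blocks are a similar device. Without integrability estimates, all entropies occur in every strong orbit equivalence class, by work of Sugisaki~\cite{Sug}; see~\cite{CD} for a recent approach to the finite case.

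\paragraph{Kakutani equivalence and Belinskaya's theorem.}
Blocks also give the two other flexibility results of~\cite{Cor}, in a stronger form.

\begin{theoremletter}\label{thB}
Let $S$ be an odometer and let $\varphi\colon\R_+\to\R_+$ satisfy $\varphi(t)=o(t)$. There is a $\varphi$-integrable strong orbit equivalence between $S$ and a uniquely ergodic Cantor minimal homeomorphism $T$ which, as a measure-preserving system, is not Kakutani equivalent to any odometer.
\end{theoremletter}

For $\varphi(t)=t/\log(2+t)$, the cocycles lie in $\mathrm{L}^p$ for every $p<1$, whereas~\cite[Theorem~A]{Cor} gives $p<1/2$. Since $S^{-1}$ is conjugate to $S$, the system $T$ is conjugate to neither of them. This recovers~\cite[Theorem~D]{Cor}, the optimality of Belinskaya's theorem for odometers, which is now known for all ergodic systems~\cite{CJLT,CP}. Theorem~\ref{thB} also gives a negative answer to~\cite[Question~1.2]{Cor}. As in~\cite{Cor}, the words that obstruct Kakutani equivalence come from Feldman~\cite{Fel}.

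\paragraph{Outline of the paper.}
Section~\ref{secPrel} fixes notation and Section~\ref{secOdo} describes the construction. Theorem~\ref{thA} is proved in Section~\ref{secA}. Section~\ref{secB} proves Theorem~\ref{thB} and plays no role in the proof of Theorem~\ref{thA}.

\section{Preliminaries}\label{secPrel}

\subsection{Odometers}

Given integers $q_n\geq2$ for $n\geq 0$, put
\[D_n=\{0,\ldots,q_n-1\},\qquad X=\prod_{n\geq0}D_n,\qquad h_0=1,\qquad h_{n+1}=q_nh_n.\]
The \textbf{odometer} $S\colon X\to X$ adds $1$ to the digit $x_0$ and carries to the right. In particular, it sends $x^+=(q_n-1)_{n\geq0}$ to $x^-=(0,0,\ldots)$. It is a minimal homeomorphism, and its only invariant probability measure is the product $\mu$ of the uniform measures.

Grouping consecutive digits is a topological conjugacy. We may therefore replace the sequence of \textbf{heights} $(h_n)$ by any subsequence beginning with $h_0$. We call this \textbf{telescoping}.

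\subsection{Words and entropy}

Let $T$ be a homeomorphism of $X$. A \textbf{coding} is a locally constant map $\p$ from $X$ to a finite alphabet. We write
\[[\p]_L(x)=\p(x)\,\p(Tx)\cdots\p(T^{L-1}x),\qquad
\htop(T,\p)=\lim_{L\to\infty}\frac1L\log\big|\{[\p]_L(x)\mid x\in X\}\big|.\]
We use two textbook facts~\cite[Remark~6.1.7 and Theorem~6.8.1]{Dow}. If $\p_k$ is a coding such that $\p_k(x)$ determines $x_0,\ldots,x_{k-1}$, then $\htop(T,\p_k)\to\htop(T)$ as $k\to\infty$. If $\mu$ is the only $T$-invariant probability measure, then $\hmu(T)=\htop(T)$.

\section{Block odomutants}\label{secOdo}

\subsection{Definition}

Fix integers $b_n$ with $1\leq b_n\leq q_n-2$, and let $m_n=\lfloor(q_n-2)/b_n\rfloor$. The \textbf{blocks} of $D_n$ are the $m_n$ intervals
\[\{1,\ldots,b_n\},\quad\{b_n+1,\ldots,2b_n\},\quad\ldots,\quad\{(m_n-1)b_n+1,\ldots,m_nb_n\}.\]
At most $b_n+1$ digits lie outside the blocks, and $0$ and $q_n-1$ are among them. Let $G_n$ be the group of permutations of $D_n$ that preserve each block and fix the other digits. It has $(b_n!)^{m_n}$ elements.

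Choose $\sigma^{(n)}_j\in G_n$ for every $n\geq0$ and $j\in D_{n+1}$, and define
\[s_n(x)=\sum_{i<n}h_i\,x_i,\qquad t_n(x)=\sum_{i<n}h_i\,\sigma^{(i)}_{x_{i+1}}(x_i).\]
An \textbf{$n$-column} is a set of $h_n$ points obtained by fixing $x_n,x_{n+1},\ldots$ and letting the first $n$ digits vary. Let $C_n^{\pm}$ be the set of points with the same first $n$ digits as $x^{\pm}$. We record four properties.
\begin{enumerate}[label=(\alph*)]
\item\label{pa} Both $s_n$ and $t_n$ map each $n$-column bijectively onto $\{0,\ldots,h_n-1\}$. Indeed, $t_n(x)$ and $x_n$ determine $x_{n-1}$, then $x_{n-2}$, and so on.
\item\label{pb} The difference $t_{n+1}(x)-t_n(x)=h_n\sigma^{(n)}_{x_{n+1}}(x_n)$ is constant on each $n$-column.
\item\label{pc} We have $\{t_n=0\}=C_n^-$ and $\{t_n=h_n-1\}=C_n^+$, since the extreme digits are fixed.
\item\label{pd} We have $|t_{n+1}-s_{n+1}|\leq|t_n-s_n|+h_n(b_n-1)\leq b_nh_n-1$, since blocks are preserved.
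\end{enumerate}
The odometer climbs each $n$-column in the order given by $s_n$. We use $t_n$ instead.

\begin{definition}
For $x\neq x^+$, choose $n$ with $x\notin C_n^+$, and let $Tx$ be the point of the $n$-column of $x$ such that $t_n(Tx)=t_n(x)+1$. This point exists by~\ref{pa} and~\ref{pc}, and it does not depend on $n$ by~\ref{pb}. Set $Tx^+=x^-$. We call $T$ a \textbf{block odomutant}.
\end{definition}

\subsection{Strong orbit equivalence with the odometer}

\begin{proposition}\label{oe}
The map $T$ is a minimal homeomorphism whose only invariant probability measure is $\mu$, and the identity is a strong orbit equivalence between $S$ and $T$. For every non-decreasing $\varphi\colon\R_+\to\R_+$ and each $c\in\{c_S,c_T\}$,
\begin{equation}\label{integral}
\int_X\varphi(|c|)\,\mathrm{d}\mu\leq\sum_{n\geq0}\frac{\varphi(2b_nh_n)}{h_n}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{oe}]
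For each $n$, the map $T$ is a bijection from $X\setminus C_n^+$ onto $X\setminus C_n^-$. These sets increase to $X\setminus\{x^+\}$ and $X\setminus\{x^-\}$. Hence $T$ is a bijection of $X$ and $T(C_n^+)=C_n^-$, which gives continuity at $x^+$.

If $x\notin C_n^+$, then $x$, $Sx$ and $Tx$ lie in the same $n$-column. Thus $Tx=S^{c_T(x)}x$ and $Sx=T^{c_S(x)}x$ with
\begin{equation}\label{cocycles}
c_T(x)=s_n(Tx)-s_n(x),\qquad c_S(x)=t_n(Sx)-t_n(x).
\end{equation}
On the clopen set $X\setminus C_n^+$, these integers depend only on $x_0,\ldots,x_n$. So the cocycles are locally constant outside $x^+$, and $T$ is a continuous bijection, hence a homeomorphism. Since also $Tx^+=Sx^+$, the two maps have the same orbits, and $T$ is minimal. Each of them is a power of the other on every piece of a countable Borel partition, so they have the same invariant measures.

Finally, let $x\in C_n^+\setminus C_{n+1}^+$. Compare~\eqref{cocycles}, written with $n+1$ in place of $n$, to the equalities
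\[t_{n+1}(Tx)-t_{n+1}(x)=1=s_{n+1}(Sx)-s_{n+1}(x).\]
By~\ref{pd}, we get $|c(x)|\leq1+2(b_nh_n-1)<2b_nh_n$. The sets $C_n^+\setminus C_{n+1}^+$ partition $X\setminus\{x^+\}$ and $\mu(C_n^+)=1/h_n$, so~\eqref{integral} follows.
\end{proof}

\subsection{Words read along the columns}

Let $\p$ be a coding that depends only on $x_0,\ldots,x_k$, and let $n\geq k$. Reading $\p$ along an $n$-column, in the order given by $t_n$, produces a word of length $h_n$. As $\p$ and $t_n$ depend only on $x_0,\ldots,x_n$, this word depends only on the value $j$ of $x_n$ on the column. We denote it by $W_n(j)$. The formula in~\ref{pb} gives the order of the $n$-columns inside an $(n+1)$-column:
\begin{equation}\label{concat}
W_{n+1}(j)=W_n\big(\sigma^{-1}(0)\big)\,W_n\big(\sigma^{-1}(1)\big)\cdots W_n\big(\sigma^{-1}(q_n-1)\big),\quad\text{where }\sigma=\sigma^{(n)}_j.
\end{equation}
Since $T(C_n^+)=C_n^-$, every $T$-orbit runs through whole $n$-columns one after another. Its coding is therefore a concatenation of words $W_n(j)$.

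\section{On non-preservation of entropy under orbit equivalence with sublogarithmic integrability}\label{secA}

The following lemma computes the entropy when all block permutations are used equally often.

\begin{lemma}\label{entropy}
Assume that, for every $n\geq0$, we have $q_n\geq(b_n+1)^2$ and $|G_n|$ divides $b_{n+1}$. Let $\sigma^{(n)}_0,\sigma^{(n)}_1,\ldots$ run through all of $G_n$ cyclically, with period $|G_n|$. Then, for every $k\geq1$, the coding $\p_k(x)=(x_0,\ldots,x_{k-1},\,x_k\bmod b_k)$ satisfies
\[\frac{\log b_k-4}{h_k}\leq\htop(T,\p_k)\leq\frac{\log b_k}{h_k}.\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{entropy}]
Consider the words $W_n(j)$ associated to $\p_k$, for $n\geq k$. The digit $x_n$ enters $t_n$ and $\p_k$ only through its residue modulo $b_n$, so $W_n(j)$ depends only on $j\bmod b_n$.

In particular, there are at most $b_k$ words $W_k(j)$. The word $[\p_k]_L(x)$ is determined by $t_k(x)$ and by the words of at most $L/h_k+2$ successive $k$-columns. It thus takes at most $h_kb_k^{L/h_k+2}$ values, which proves the upper bound.

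For the lower bound, pick $j$ uniformly at random in a block of $D_n$. The law of $W_n(j)$ is the same for all blocks. Let $p_n\geq1/b_n$ be the largest probability that it gives to a single word. Since the letters of $W_k(j)$ display $j\bmod b_k$, we have $p_k=1/b_k$.

If $j$ is uniform in a block of $D_{n+1}$, then $\sigma=\sigma^{(n)}_j$ is uniform in $G_n$. By~\eqref{concat}, prescribing $W_{n+1}(j)$ means prescribing $W_n(\sigma^{-1}(i))$ for every $i\in D_n$. When $i$ lies in a block, $\sigma^{-1}(i)$ lies in the same block, so at most $p_nb_n$ values of $\sigma^{-1}(i)$ are possible. Therefore
\[p_{n+1}\leq\frac{(p_nb_n)^{m_nb_n}}{(b_n!)^{m_n}}\leq(ep_n)^{m_nb_n}\leq(ep_n)^{q_n}\,b_n^{\,b_n+1}\leq(e^2p_n)^{q_n}.\]
The second inequality uses $b!\geq(b/e)^b$. The third uses $1/(ep_n)\leq b_n$ and $0\leq q_n-m_nb_n\leq b_n+1$. The last uses $(b_n+1)\log b_n\leq q_n$. Taking logarithms and dividing by $h_{n+1}=q_nh_n$, we get
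\[\frac{\log(1/p_{n+1})}{h_{n+1}}\geq\frac{\log(1/p_n)}{h_n}-\frac{2}{h_n}.\]
As $\sum_{n\geq k}2/h_n\leq4/h_k$, it follows that $\log(1/p_n)/h_n\geq(\log b_k-4)/h_k$ for all $n\geq k$. There are at least $1/p_n$ distinct words $W_n(j)$, and each is of the form $[\p_k]_{h_n}(x)$. Letting $n\to\infty$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
Replacing $\varphi_m(t)$ by the maximum of $\varphi_m$ over the integers of $[0,t]$, which is still $o(\log t)$, we may assume that each $\varphi_m$ is non-decreasing. For fixed $m$ and $n$, we have $\varphi_m(2he^{nh})=o(h)$ as $h\to\infty$. We can thus telescope, choosing $h_1,h_2,\ldots$ in turn, so that
\begin{equation}\label{choice}
q_n\geq(e^{nh_n}+1)^2\ \text{ for }n\geq0,\qquad
\frac{\varphi_m(2h_ne^{nh_n})}{h_n}\leq2^{-n}\ \text{ for }n>m\geq 0.
\end{equation}

Put $\alpha_n=\min(\alpha,n)$. Starting from $b_0=1$, we define positive integers $b_n$ satisfying
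\begin{equation}\label{bn}
\tfrac12e^{\alpha_nh_n}\leq b_n\leq e^{\alpha_nh_n}.
\end{equation}
Given such a $b_n$, we have $q_n\geq(b_n+1)^2$ by~\eqref{choice}, and $|G_n|\leq b_n^{q_n}\leq e^{\alpha_{n+1}h_{n+1}}$. Let $b_{n+1}$ be the largest multiple of $|G_n|$ not exceeding $e^{\alpha_{n+1}h_{n+1}}$. It satisfies~\eqref{bn}.

Let $T$ be the block odomutant of Lemma~\ref{entropy}. By that lemma and~\eqref{bn},
\[\alpha_k-\frac5{h_k}\leq\htop(T,\p_k)\leq\alpha_k,\]
so $\htop(T)=\lim_k\alpha_k=\alpha$. By Proposition~\ref{oe}, $T$ is minimal, strongly orbit equivalent to $S$ and uniquely ergodic, so $\hmu(T)=\alpha$ as well. Finally, since $b_n\leq e^{nh_n}$, condition~\eqref{choice} makes the series in~\eqref{integral} converge for each $\varphi_m$.
\end{proof}

\begin{remark}
For the dyadic odometer and a non-decreasing $\varphi$, it is enough to assume $\liminf_{t\to\infty}\varphi(t)/\log t=0$. Indeed, fix $n$ and $\varepsilon>0$, take a large $t$ with $\varphi(t)\leq\varepsilon\log t$, and let $h$ be the largest power of $2$ with $2he^{nh}\leq t$. Then $\log t\leq(2n+2)h$, so $\varphi(2he^{nh})/h\leq(2n+2)\varepsilon$, and~\eqref{choice} can still be arranged. Together with the theorem of Kerr and Li, this shows that for non-decreasing $\varphi$, entropy is preserved by $\varphi$-integrable orbit equivalence if and only if $\log t=O(\varphi(t))$.
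\end{remark}

\section{On non-preservation of loose Bernoullicity under orbit equivalence with sublinear integrability}\label{secB}

Two ergodic systems are \textbf{Kakutani equivalent} if they have conjugate first return maps to some sets of positive measure. For words $u$ and $v$, let $\ell(u,v)$ be the length of a longest common subsequence. A \textbf{subword} will always consist of consecutive letters. The following classical result says that a system Kakutani equivalent to an odometer is loosely Bernoulli with zero entropy.

\begin{theorem}[\cite{Fel,Kat,ORW}]\label{LB}
Let $T$ be an ergodic system on $(X,\mu)$ which is Kakutani equivalent to an odometer. Let $\p$ be a measurable map from $X$ to a finite alphabet, and let $\varepsilon>0$. For all large $L$, there is a set $H$ with $\mu(H)\geq1-\varepsilon$ such that $\ell([\p]_L(x),[\p]_L(y))\geq(1-\varepsilon)L$ for all $x,y\in H$.
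\end{theorem}

We now write one of Feldman's patterns in every block. Put
\[N_n=2^{n+6},\qquad b_n=N_n^{\,N_{n+1}+1},\qquad\delta_n=\sum_{i<n}\frac3{N_i}<\frac3{32},\]
and assume $q_n\geq N_n(b_n+1)$. The \textbf{type} of a digit of $D_n$ is its residue modulo $N_n$. All types occur equally often in each block. So, for $0\leq i<N_{n+1}$, there is $\tau^{(n)}_i\in G_n$ such that, as $d$ runs through any block, the types of $(\tau^{(n)}_i)^{-1}(d)$ spell a power of the word
\[0^r\,1^r\cdots(N_n-1)^r,\qquad\text{where }r=N_n^{\,i+1}.\]
Here exponents on letters and words denote repetition, and the length $N_nr$ divides $b_n$. Let $T$ be the block odomutant given by $\sigma^{(n)}_j=\tau^{(n)}_{j\bmod N_{n+1}}$, and let $\p(x)$ be the type of $x_0$. By~\eqref{concat}, the associated word $W_n(j)$ depends only on the type of $j$. The next lemma adapts Feldman's estimate~\cite{Fel}.

\begin{lemma}\label{far}
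For distinct types $i,j\in\{0,\ldots,N_n-1\}$ and integers $a,a'\geq1$,
\[\ell\big(W_n(i)^a,W_n(j)^{a'}\big)\leq\delta_n(a+a')h_n.\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{far}]
For $n=0$, the two words have no letter in common. Assume the statement for $n$, and write $N=N_n$ and $h=h_n$. A subword of a power of $W_n(i)$ can be completed to such a power by adding at most $2h$ letters. Hence, if $w$ and $w'$ are subwords of powers of $W_n(i)$ and $W_n(j)$ with $i\neq j$,
\begin{equation}\label{subwords}
\ell(w,w')\leq\delta_n(|w|+|w'|+4h)\leq\delta_n(|w|+|w'|)+h.
\end{equation}

Now let $i<j<N_{n+1}$ and $M=(a+a')h_{n+1}$. In $W_{n+1}(i)^a$ and $W_{n+1}(j)^{a'}$, erase the terms of~\eqref{concat} that lie outside the blocks. This removes at most $(a+a')(b_n+1)h\leq M/N$ letters. The remaining words $u$ and $v$ are concatenations of \textit{runs} $W_n(z)^r$, whose types $z$ cycle through $0,\ldots,N-1$, with $r=N^{i+1}$ in $u$ and $r=N^{j+1}$ in $v$. View a common subsequence of $u$ and $v$ as an order-preserving matching of letters. We count the matched pairs in two parts.

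\textit{Pairs joining runs of different types.} Group these pairs according to the two runs that they join. As the matching preserves order, the groups span disjoint subwords of $u$, and likewise of $v$. Passing from one group to the next advances at least one of the two runs, so the number of groups is at most the total number of runs, which is at most $M/(Nh)$. By~\eqref{subwords}, there are at most $\delta_nM+M/N$ such pairs.

\textit{Pairs joining runs of the same type.} For a run $\rho$ of $v$, let $u_\rho$ be the subword of $u$ spanned by the letters matched into $\rho$. These subwords are disjoint. Among any $N^{i+2}h$ consecutive letters of $u$, exactly $N^{i+1}h$ lie in runs of the type of $\rho$. So the number of such letters in $u_\rho$ is at most $|u_\rho|/N+N^{i+1}h\leq(|u_\rho|+|\rho|)/N$. Summing over $\rho$ gives at most $M/N$ pairs.

Adding the erased letters, we obtain the bound $(\delta_n+3/N)M=\delta_{n+1}M$.
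\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
As before, we may assume that $\varphi$ is non-decreasing. The integers $b_n$ do not depend on the heights, and $\varphi(2b_nh)=o(h)$ for fixed $n$. We can thus telescope so that $q_n\geq N_n(b_n+1)$ for $n\geq0$ and $\varphi(2b_nh_n)/h_n\leq2^{-n}$ for $n\geq1$. By Proposition~\ref{oe}, the system $T$ defined above is minimal, uniquely ergodic and strongly orbit equivalent to $S$, with $\varphi$-integrable cocycles.

Suppose that $T$ is Kakutani equivalent to an odometer. Take $H$ from Theorem~\ref{LB}, with $\varepsilon=1/5$ and $L=h_n$ for a large $n$. For $x\in X$, write $x'=T^{h_n}x$, so that $[\p]_L(x)$ is a subword of $W_n(x_n)W_n(x'_n)$.

Fix $x\in H$. The digit $y_n$ has any given type with probability at most $2/N_n$, and so does $y'_n$, as $T$ preserves $\mu$. Since $8/N_n<4/5$, there is $y\in H$ such that neither $y_n$ nor $y'_n$ has the type of $x_n$ or of $x'_n$. Four applications of Lemma~\ref{far}, with $a=a'=1$, give
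\[\ell\big([\p]_L(x),[\p]_L(y)\big)\leq8\delta_nL<\tfrac34L,\]
which contradicts the choice of $H$.
\end{proof}

\end{document}
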